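\documentclass{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,booktabs}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\tilde{\mathcal{O}}}
\newcommand{\T}{\tilde{T}}
\newcommand{\F}{\mathbb{F}}
\def\dd{\mathinner{.\,.}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Elastic-Degenerate String Matching with Few Elastic Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elastic-degenerate (ED) string represents a pangenome as a sequence of $n$ sets of strings, called segments, of total size $N$. The known algorithms for finding a pattern of length $m$ in an ED text, exactly or with errors, spend $\Omega(m)$ time per segment in the worst case. We show that, when segments have a bounded number of strings, this cost is needed only at \emph{elastic} segments, those whose strings differ in length.

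If there are $n_e$ elastic segments and every segment has at most $g$ strings, we find all occurrences with at most $k$ mismatches in $\ctO((k+1)g^4(N+(n_e+1)m))$ time. For generalized degenerate texts ($n_e=0$) and fixed $g$, this is $\ctO((k+1)(N+m))$. To our knowledge no near-linear algorithm was known for these texts, even for $k=0$. Under edit distance we search such texts in $\ctO((N+m)\sqrt m)$ time for fixed $g$ and $k$.

We also give conditional lower bounds. The factor $k$ and the term $n_em$ are both necessary under the Orthogonal Vectors Hypothesis. For combinatorial algorithms, so are a polynomial dependence on $g$ and the factor $\sqrt m$ for edit distance, unless Boolean matrices can be multiplied combinatorially in truly subcubic time. Our main tool is a shift-invariant linear test for membership in a segment, built from a next-letter predictor that rarely errs on the pattern.
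\end{abstract}

\section{Introduction}

A collection of similar DNA sequences can be stored compactly by writing their common parts once and listing the alternatives wherever they disagree. The result is an \emph{elastic-degenerate} (ED) string~\cite{IKP}: a sequence of $n$ finite sets of strings, called \emph{segments}, of total size $N$. Substitutions, of one letter or of many, give \emph{rigid} segments, in which all strings have the same length. Insertions and deletions give \emph{elastic} segments. An ED string with only rigid segments is a \emph{generalized degenerate} (GD) string~\cite{GD}.

The ED string matching (EDSM) problem asks for the occurrences of a pattern of length $m$ in an ED text. Exact EDSM was solved in $\cO(nm^2+N)$ time~\cite{Grossi} and later in $\ctO(nm^{\omega-1}+N)$ time~\cite{FMM}, where $\omega$ is the matrix multiplication exponent. The first algorithms allowing $k$ errors~\cite{Approx} have a term $mG$, where $G$ is the total number of strings. Bernardini, Gabory, Pissis, Stougie, Sweering and Zuba~\cite{OneError} removed $G$ for $k=1$. They asked for an efficient extension to larger $k$, noting that their methods would be exponential in $k$. For constant $k$, we now have $\ctO(nm^2+N)$ time under edit distance~\cite{PartA} and $\ctO(nm^{1.5}+N)$ time under Hamming distance~\cite{PartB}.

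All these bounds are $\Omega(nm)$, which is quadratic when $n=\Theta(N)$. In general this is unavoidable under the Orthogonal Vectors Hypothesis~\cite{BI,Gibney}. It is therefore natural to ask which pangenomes can be searched in near-linear time. Ascone et al.~\cite{Taxonomy} showed that exact matching is near-linear if all strings of \emph{all} segments have one common length. For GD texts with segments of different widths, the best exact bound we know of is $\ctO(N\sqrt m)$~\cite{Gabory}, and we know of no subquadratic bound with errors.

\paragraph{Our Results and Techniques}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Reference} & \textbf{Features} & \textbf{Running time}\\
\midrule
Ascone et al.~\cite{Taxonomy} & exact, all widths equal & $\ctO(N+m)$\\
Gabory~\cite{Gabory} & exact, GD text & $\ctO(N\sqrt m)$\\
Pissis et al.~\cite{PartA} & $k$ mismatches & $\ctO(k^{2/3}mG+\sqrt kN)$\\
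Gawrychowski et al.~\cite{PartB} & $\cO(1)$ mismatches & $\ctO(nm^{1.5}+N)$\\
\textbf{This work} & $k$ mismatches & $\ctO((k+1)g^4(N+(n_e+1)m))$\\
\midrule
Pissis et al.~\cite{PartA} & $k$ edits & $\ctO(kmG+kN)$\\
\textbf{This work} & $k$ edits, GD text & $\ctO((k+1)^{\cO(1)}g^4(N+m)\sqrt m)$\\
\bottomrule
\end{tabular}
\caption{Earlier and new bounds. There are $n_e$ elastic segments, and every segment has at most $g$ strings. Note that $n_e\le n\le G\le N$.}\label{tab}
\end{table}

Table~\ref{tab} lists our algorithms. For bounded $g$, rigid segments of arbitrary widths can be searched in near-linear time, with a linear dependence on the number of mismatches. Only the elastic segments cost $m$ each. Theorem~\ref{thm:lb} gives evidence that near-linear time is lost as soon as we allow many elastic segments, large segments, many mismatches, or just two edits. Our algorithms are randomized and off-line, and they do not improve the worst-case bounds for unrestricted ED texts.

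The main difficulty is the following. If all segments have width $\lambda$, we can name the length-$\lambda$ fragments of the pattern and test all segments at all shifts with a few convolutions. If a segment has width slightly above $\lambda$, we can test the prefix and the suffix of the aligned window in the same way. But we must also check that the two come from the \emph{same} string of the segment. This condition involves two pattern positions whose distance changes from segment to segment, so it is not a convolution.

We turn it into one in two steps. First, we construct a predictor of the next letter that errs only polylogarithmically often in any window. A window is then determined by the fragment between its outermost mispredictions $s$ and $t$. Second, we record each pair $(s,t)$ at the single location $2s-t$. Any other pair with the same location has its left end further right or its right end further left. So it has an end inside the prefix or the suffix that we have already tested. There are few possibilities for that end, and a polynomial of low degree cancels them all.

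\paragraph{Other Related Work}

Matching with sets of single letters by convolution goes back to Fischer and Paterson~\cite{FP}, and is near-linear by Cole and Hariharan~\cite{CH}. We isolate the few violated segments by random partitioning, in the spirit of Clifford et al.~\cite{CEPR}. Our predictor combines minimizers~\cite{Minimizers}, with periodic fragments treated separately as in synchronizing sets~\cite{KK}, and heavy paths as used in $k$-errata trees~\cite{CGL}. Anchors and heavy paths were applied to ED strings in~\cite{FMM}. Our edit distance algorithm follows the diagonal method of Landau and Vishkin~\cite{LV} and the block decomposition that Akutsu~\cite{Akutsu} used for wildcards. Reductions from Boolean matrix multiplication to extension queries with wildcards appear in~\cite{IR,BCS}.

\paragraph{Paper Organization}

Section~\ref{sec:prel} fixes the notation and states the results. Section~\ref{sec:ham} treats Hamming distance and Section~\ref{sec:edit} treats edit distance. Section~\ref{sec:lb} contains the lower bounds and Section~\ref{sec:open} lists open questions.

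\section{Preliminaries}\label{sec:prel}

Strings are indexed from $0$ and are over an integer alphabet of polynomial size. We write $X[i\dd j]=X[i]\cdots X[j]$ and $X[i\dd j)=X[i\dd j-1]$. The Hamming and edit distances are $d_H$ and $d_E$. We work in the word RAM model, and $\ctO$ hides factors polylogarithmic in $N+m$. \emph{With high probability} means with probability $1-(N+m)^{-c}$ for any chosen constant $c$.

An \emph{ED string} $\T=\T[1]\cdots\T[n]$ is a sequence of nonempty finite sets of strings. Its \emph{language} $\mathcal L(\T)$ consists of all concatenations $S_1\cdots S_n$ with $S_i\in\T[i]$. Its \emph{size} $N$ is the total length of its strings, where an empty string counts as $1$. A segment is \emph{rigid} if its strings have a common positive length, called its \emph{width}, and \emph{elastic} otherwise. We write $n_e$ for the number of elastic segments and $g$ for the largest number of strings in a segment.

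A \emph{GD string} has only rigid segments. Its width $W$ is the sum of their widths, and each segment occupies an interval of the \emph{columns} $0,\dots,W-1$. Placing the pattern $P$ on \emph{diagonal} $d$ means putting $P[j]$ in column $d+j$.

\defproblem{$k$-Mismatch EDSM (resp.\ $k$-Error EDSM)}{A string $P$ of length $m$, an ED string $\T$ of size $N$, and an integer $0\le k<m$.}{All $i$ such that some string $S_1\cdots S_n$, with $S_j\in\T[j]$ for all $j$, has a fragment $P'$ whose last letter belongs to $S_i$ and for which $d_H(P,P')\le k$ (resp.\ $d_E(P,P')\le k$).}

\begin{theorem}\label{thm:ham}
\textsc{$k$-Mismatch EDSM} can be solved with high probability in $\ctO((k+1)g^4(N+(n_e+1)m))$ time.
\end{theorem}

\begin{theorem}\label{thm:edit}
On GD texts, \textsc{$k$-Error EDSM} can be solved with high probability in $\ctO((k+1)^{\cO(1)}g^4(N+m)\sqrt m)$ time.
\end{theorem}

In the Orthogonal Vectors (OV) problem we are given $A,B\subseteq\{0,1\}^d$ with $|A|=|B|=r$, and we ask whether some $a\in A$ and $b\in B$ are orthogonal. The \emph{OV Hypothesis} states that this cannot be decided in $\cO(r^{2-\epsilon}\mathrm{poly}(d))$ time for any $\epsilon>0$. BMM denotes the Boolean product of two $r\times r$ matrices.

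\begin{theorem}\label{thm:lb}
Each of the following reductions produces one instance, in time linear in its size.
\begin{enumerate}
\item[(a)] OV reduces to \textsc{$k$-Mismatch EDSM} with $g\le2$, $n_e=0$ and $k,m,N=\cO(rd)$.
\item[(b)] OV reduces to exact EDSM with $g\le2$, $n_e=r+1$ and $m,N=\cO(rd)$.
\item[(c)] BMM reduces to exact EDSM with $n_e=0$, $g\le r+1$ and $m,N=\cO(r^2\log r)$.
\item[(d)] BMM reduces to \textsc{$2$-Error EDSM} with all widths $1$, $g\le4$ and $m,N=\cO(r^2)$.
\end{enumerate}
\end{theorem}

Under the OV Hypothesis, parts (a) and (b) show that the factor $k$ and the term $n_em$ in Theorem~\ref{thm:ham} cannot be replaced by $k^{1-\epsilon}$ and $(n_em)^{1-\epsilon}$. By parts (c) and (d), a combinatorial algorithm with $g^{1-\epsilon}$ in place of $g^4$ in Theorem~\ref{thm:ham}, or with $m^{1/2-\epsilon}$ in place of $\sqrt m$ in Theorem~\ref{thm:edit}, would give a truly subcubic combinatorial algorithm for BMM. A near-linear algorithm of any kind for (c) or (d) would solve BMM in near-quadratic time.

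We use the following standard tools~\cite{Book,LV,Runs}. For a string of length $\ell$, we can compute in $\ctO(\ell)$ time its suffix tree, its maximal periodic fragments (runs), and integer \emph{names} for the distinct substrings of any one length. We can also prepare it for constant-time longest common extension (LCE) queries. With LCE queries, the next mismatch between two fragments is found in constant time, and their edit distance, capped at $k+1$, in $\cO((k+1)^2)$ time.

We compute in a prime field $\F$ whose size is a sufficiently large polynomial in $N+m$. Two sequences of length $\ell$ over $\F$ can be convolved in $\ctO(\ell)$ time.

\section{$k$-Mismatch EDSM}\label{sec:ham}

In Sections~\ref{sec:predict}--\ref{sec:violated}, $X$ is an ordinary string of length $\ell$. It will later be a prefix or a suffix of $P$.

\subsection{Predicting the Next Letter}\label{sec:predict}

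\begin{lemma}\label{lem:surprise}
Given $\tau\ge1$, we can compute with high probability in $\ctO(\ell)$ time a set of positions of $X$, called \emph{right surprises}, with the following properties for all $t,t'\ge2\tau$.
\begin{enumerate}
\item[(a)] If $X[t-2\tau\dd t]=X[t'-2\tau\dd t']$, then both or neither of $t,t'$ are right surprises.
\item[(b)] If $X[t-2\tau\dd t)=X[t'-2\tau\dd t')$ and $X[t]\ne X[t']$, then $t$ or $t'$ is a right surprise.
\item[(c)] Any $\tau$ consecutive positions contain $\cO(\log^2(\ell+1))$ right surprises.
\end{enumerate}
\end{lemma}

\begin{proof}
For a substring $Z$ of $X$, let $\mathsf{heavy}(Z)$ be a fixed letter that follows $Z$ most often in $X\$$, where $\$$ is a new letter. Extending $Z$ by any other letter at least halves its number of occurrences. Hence, for each $j$, at most $\log_2(\ell+1)$ positions $t>j$ satisfy $X[t]\ne\mathsf{heavy}(X[j\dd t))$.

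Call a string of length $\tau$ \emph{periodic} if it has a period at most $\tau/3$. Order the distinct nonperiodic length-$\tau$ substrings of $X$ uniformly at random. We predict $X[t]$, for $t\ge2\tau$, as follows.
\begin{description}
\item[Periodic Case:] If $X[t-\tau\dd t)$ is periodic with smallest period $p$, predict $X[t-p]$.
\item[Anchor Case:] Otherwise, among the nonperiodic length-$\tau$ fragments starting in $[t-2\tau,t-\tau]$, take the leftmost one that is smallest in the random order. Its starting position $j$ is the \emph{anchor} of $t$. Predict $\mathsf{heavy}(X[j\dd t))$.
\end{description}
A position is a right surprise if the prediction is wrong. The prediction depends only on the string $X[t-2\tau\dd t)$, which gives (a) and (b).

For (c), let $t<t'\le t+\tau/3$ both be in the Periodic Case, with periods $p$ and $p'$. The fragment $X[t'-\tau\dd t)$ has both periods and length at least $2\tau/3\ge p+p'$. By the periodicity lemma it has period $\gcd(p,p')$. Thus $X[t]=X[t-p']=X[t-p]$, and $t$ is not a surprise. So $\tau$ consecutive positions contain at most three surprises of this case.

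For the Anchor Case, take $t\in[t_0,t_0+\tau)$ with $t_0\ge2\tau$. All the ranges $[t-2\tau,t-\tau]$ contain $c=t_0-\tau$. Scan $\tau+1$ starting positions from $c$ to the left, and likewise to the right. Every anchor of such a $t$ starts a string that is a running minimum in one of the two scans.

In a scan, the $i$th new nonperiodic string is a running minimum with probability $1/i$, and these events are independent. By the Chernoff and union bounds, with probability at least $1/2$ every scan, for every $t_0$, has $\cO(\log(\ell+1))$ running minima. A nonperiodic string starts at most three times in a scan, because its occurrences are more than $\tau/3$ apart. So the positions $t\in[t_0,t_0+\tau)$ have $\cO(\log(\ell+1))$ anchors, and each anchor causes at most $\log_2(\ell+1)$ surprises.

The periodic fragments are read off the runs of $X$, and the anchors are sliding-window minima. For each $j$, the positions $t$ with $X[t]\ne\mathsf{heavy}(X[j\dd t))$ correspond to the light edges above one leaf in a heavy path decomposition of the suffix tree. One trial therefore takes $\ctO(\ell)$ time. We check (c) and repeat if it fails.
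\end{proof}

Applying the lemma to the reverse of $X$ gives the \emph{left surprises}. Whether $s$ is a left surprise depends only on the string $X[s\dd s+2\tau]$.

\subsection{A Linear Test for One Segment}\label{sec:test}

Fix a family of sequences over $\F$, indexed by the integers. A \emph{form} is a function of $p$ given as a sum of terms $c\cdot F[p+o]$, where $c\in\F$, $F$ is in the family, and $o$ is an integer \emph{offset}. The next lemma is the core of the paper.

\begin{lemma}\label{lem:test}
Given $X$ and $g$, we can compute with high probability in $\ctO(g^2\ell)$ time a family of $\ctO(g^2)$ sequences, each zero outside $[-\ell,\ell]$, with the following property. Given a rigid segment $\mathcal S$ of width $w\le\ell$ with at most $g$ strings, we can compute in $\ctO(g^4+gw)$ time three forms, with offsets in $[-w,w]$, such that for every $p\in[0,\ell-w]$,
\[
X[p\dd p+w)\in\mathcal S\quad\Longleftrightarrow\quad\text{all three forms vanish at }p.
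\]
\end{lemma}

\begin{proof}
We cover $[1,\ell]$ by $\cO(\log(\ell+1))$ intervals $[\lambda,\lambda+\gamma]$ with $\gamma=\lfloor\lambda/12\rfloor$, and build separate sequences for each. Fix the interval containing $w$, and put $\delta=w-\lambda\le\gamma$.

The \emph{window} at $p$ is $Y=X[p\dd p+w)$. For a string of length $w$, its \emph{head} is its part at positions $[0,\lambda)$, its \emph{tail} is its part at $[\delta,w)$, and its \emph{middle} is its part at $[\delta,\lambda)$. Heads and tails keep these coordinates throughout the proof. The head and the tail together determine the string.

\paragraph{Step 1: Heads and tails.}
Let $U$ and $V$ be the sets of those heads and tails of strings of $\mathcal S$ that occur in $X$. We find one occurrence of each with the suffix tree. Let $\nu[p]\in\F$ be the name of $X[p\dd p+\lambda)$, and put the sequences $\nu^0,\dots,\nu^g$ in the family. The first two forms are
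\[
\prod_{u\in U}\bigl(\nu[p]-\mathrm{name}(u)\bigr)\qquad\text{and}\qquad\prod_{v\in V}\bigl(\nu[p+\delta]-\mathrm{name}(v)\bigr).
\]
Both vanish exactly when the window has its head in $U$ and its tail in $V$. We call such windows \emph{admissible}.

Define $f\colon U\times V\to\F$ by $f(u,v)=0$ if $u$ and $v$ are the head and tail of one string of $\mathcal S$, and $f(u,v)=1$ otherwise. It remains to find a form that equals $f(\text{head},\text{tail})$ on admissible windows. Its value on other windows is irrelevant.

By interpolation, any function of the head alone, or of the tail alone, is given on admissible windows by a form with at most $g$ terms. This settles the case $\delta=0$, so assume $1\le\delta\le\gamma$.

\paragraph{Step 2: Marks.}
Compute the left and right surprises for $\tau=\gamma$, and let $h=\lambda-5\gamma$. Then
\[
2\gamma+1\le h\le\lambda-\gamma\qquad\text{and}\qquad 2h\ge\lambda+\gamma .
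\]
A \emph{mark} is a pair $(s,t)$ of a left surprise $s$ and a right surprise $t$ with $\lambda-\gamma\le t-s\le\lambda+\gamma$. Its \emph{location} is $2s-t$. Its two \emph{labels} are
\[
\alpha(s,t)=\bigl(t-s,\ X[s\dd s+h)\bigr)\qquad\text{and}\qquad\beta(s,t)=\bigl(t-s,\ X[t-h+1\dd t]\bigr),
\]
which we encode injectively in $\F$ using names. By Lemma~\ref{lem:surprise}(c) there are $\ctO(\ell)$ marks. For a bound $\Delta=\cO(g\log^2(\ell+1))$ fixed in Step~3 and all $0\le a,b\le\Delta$, we add to the family the sequence
\[
F_{a,b}[z]=\sum_{\text{marks }(s,t)\text{ with location }z}\alpha(s,t)^a\,\beta(s,t)^b .
\]
Thus, for a polynomial $Q$ of degree at most $\Delta$ in each of two variables, the sum of $Q(\alpha,\beta)$ over the marks at location $p+o$ is a form.

By Lemma~\ref{lem:surprise}(a), the left surprises at positions $s<3\gamma$ of a head $u\in U$ are the same in all occurrences of $u$. We call them the left surprises of $u$. Likewise, a tail $v\in V$ has well-defined right surprises at positions $t\ge\lambda-4\gamma$. For these positions, $[s,s+h)$ lies inside the head and $[t-h+1,t]$ lies inside the tail. We read the surprises and the names from the occurrences found in Step~1.

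\paragraph{Step 3: Detecting one mark.}
Let $u\in U$ and $v\in V$ have the same middle, and let $Z$ be the string with head $u$ and tail $v$. Let $s_0<\delta$ be a left surprise of $u$, and let $t_0\ge\lambda$ be a right surprise of $v$. We construct a form that, on an admissible window $Y$, equals $1$ if $Y[s_0\dd t_0]=Z[s_0\dd t_0]$ and $0$ otherwise.

Note that $\lambda-\gamma\le t_0-s_0\le\lambda+\gamma$. Hence every mark at location $p+2s_0-t_0$ is
\[
(p+s_0+j,\ p+t_0+2j)\qquad\text{for an integer } j \text{ with }|j|\le2\gamma ,
\]
and the first component of its labels is $t_0-s_0+j$. Define two sets of labels:
\begin{align*}
\mathcal A&=\bigl\{(t_0-s_0+j,\ u'[s\dd s+h)) : u'\in U,\ 0\le j\le2\gamma,\ s=s_0+j\text{ a left surprise of }u'\bigr\},\\
\mathcal B&=\bigl\{(t_0-s_0+j,\ v'[t-h+1\dd t]) : v'\in V,\ -2\gamma\le j\le0,\ t=t_0+2j\text{ a right surprise of }v'\bigr\}.
\end{align*}
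Here $s<3\gamma$ and $t\ge\lambda-4\gamma$, so both sets are well defined. By Lemma~\ref{lem:surprise}(c), both have size $\cO(g\log^2(\ell+1))$, and we take this bound as $\Delta$. Let $\alpha_0\in\mathcal A$ and $\beta_0\in\mathcal B$ be the labels given by $u$, $v$ and $j=0$. Put
\[
Q(x,y)=\prod_{\alpha\in\mathcal A\setminus\{\alpha_0\}}\frac{x-\alpha}{\alpha_0-\alpha}\ \prod_{\beta\in\mathcal B\setminus\{\beta_0\}}\frac{y-\beta}{\beta_0-\beta}.
\]
Our form is the sum of $Q$ over the marks at location $p+2s_0-t_0$. Suppose that the window at $p$ is admissible, and consider such a mark.
\begin{itemize}
\item If $j>0$, its label $\alpha$ belongs to $\mathcal A$ and differs from $\alpha_0$ in the first component. It contributes $0$.
\item If $j<0$, its label $\beta$ belongs to $\mathcal B\setminus\{\beta_0\}$. It contributes $0$.
\item If $j=0$, its labels belong to $\mathcal A$ and $\mathcal B$. It contributes $1$ if they are $\alpha_0$ and $\beta_0$, and $0$ otherwise.
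\end{itemize}
So the form equals $1$ if $(p+s_0,p+t_0)$ is a mark with labels $\alpha_0,\beta_0$, and $0$ otherwise. Since $2h\ge w$, the two labels cover $[s_0,t_0]$, so such a mark implies $Y[s_0\dd t_0]=Z[s_0\dd t_0]$. Conversely, this equality implies by Lemma~\ref{lem:surprise}(a) that $(p+s_0,p+t_0)$ is a mark, and its labels are then $\alpha_0,\beta_0$. The form has $\ctO(g^2)$ terms and takes $\ctO(g^2)$ time to compute.

\paragraph{Step 4: Expressing $f$.}
For $u\in U$, let $s(u)$ be its leftmost left surprise in $[0,\delta)$, or $\delta$ if there is none. Define $\varphi_u\colon U\to\{0,1\}$ by setting $\varphi_u(u')=1$ exactly when $u'$ agrees with $u$ on $[s(u),\lambda)$.

Suppose that $\varphi_u(u')=1$ and $u'\ne u$. Let $s<s(u)$ be the rightmost position where they differ. By Lemma~\ref{lem:surprise}(b), $s$ is a left surprise of $u$ or of $u'$. It is not one of $u$, so $s(u')<s(u)$. Hence, if we order $U$ by $s(\cdot)$, the matrix $(\varphi_u(u'))$ is triangular with unit diagonal.

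Symmetrically, let $t(v)$ be the rightmost right surprise of $v\in V$ in $[\lambda,w)$, or $\lambda-1$ if there is none. Let $\psi_v(v')=1$ exactly when $v'$ agrees with $v$ on $[\delta,t(v)]$. This matrix is triangular with unit diagonal too. Therefore we can compute in $\ctO(g^3)$ time coefficients $c_{u,v}$ such that
\[
f(u',v')=\sum_{u\in U,\,v\in V}c_{u,v}\,\varphi_u(u')\,\psi_v(v')\qquad\text{for all }(u',v')\in U\times V .
\]
Now let $u'$ and $v'$ be the head and tail of an admissible window, so they have the same middle. Each product $\varphi_u(u')\psi_v(v')$ is given by a form:
\begin{itemize}
\item If $u$ and $v$ have different middles, the product is $0$.
\item Otherwise, if $s(u)=\delta$, the product equals $\psi_v(v')$, and if $t(v)=\lambda-1$, it equals $\varphi_u(u')$. Step~1 applies to both.
\item In the remaining case, it is the form of Step~3 with $s_0=s(u)$ and $t_0=t(v)$.
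\end{itemize}
Adding these at most $g^2$ forms, with their coefficients, gives the third form in $\ctO(g^4)$ time.
\end{proof}

\subsection{Finding the Violated Segments}\label{sec:violated}

\begin{lemma}\label{lem:inside}
Let $H$ be a GD string of width $W\le\ell$ with at most $g$ strings per segment. With high probability, in $\ctO((k+1)g^4\ell)$ time we can compute
\[
\min\Bigl\{k+1,\ \min_{Y\in\mathcal L(H)}d_H\bigl(X[p\dd p+W),Y\bigr)\Bigr\}\qquad\text{for all }p\in[0,\ell-W].
\]
\end{lemma}

\begin{proof}
Let segment $j$ of $H$ start in column $o_j$. Its \emph{local distance} at $p$ is the least Hamming distance between one of its strings and the window of its width at $p+o_j$. The segment is \emph{violated} at $p$ if its local distance is positive. Strings are chosen independently in different segments, so we need the sum of the local distances, capped at $k+1$.

Apply Lemma~\ref{lem:test} to every segment. Let $z_j(p)$ be a linear combination of the three forms of segment $j$ at $p+o_j$, with independent uniform coefficients from $\F$. Assign each segment independently to one of $4(k+1)$ random groups. For each group $J$ and all $p$, compute
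\[
\Sigma_J(p)=\sum_{j\in J}z_j(p)\qquad\text{and}\qquad\Sigma'_J(p)=\sum_{j\in J}j\cdot z_j(p).
\]
After collecting the terms by sequence, each of these takes $\ctO(g^2)$ convolutions of length $\cO(\ell)$.

If $J$ has no violated segment, then $\Sigma_J(p)=0$. Otherwise $\Sigma_J(p)\ne0$, except with probability $1/|\F|$. If $j$ is the only violated segment of $J$ and $\Sigma_J(p)\ne0$, then $j=\Sigma'_J(p)/\Sigma_J(p)$. We run $\Theta(\log(N+m))$ independent trials, which takes $\ctO(((k+1)g^2+g^4)\ell)$ time in total.

Fix $p$. If some trial has more than $k$ groups with $\Sigma_J(p)\ne0$, we output $k+1$, which is correct. Suppose at least $2k+2$ segments are violated, and consider $2k+2$ of them in order. The expected number that fall in a group used by an earlier one is at most $(k+1)/2$. By Markov's inequality they occupy more than $k$ groups with probability at least $1/2$. So in this case we output $k+1$ with high probability.

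Suppose instead that fewer than $2k+2$ segments are violated. In each trial, each of them is the only violated segment of its group with probability at least $1/2$. With high probability, all of them are then among the $\ctO(k+1)$ quotients $\Sigma'_J(p)/\Sigma_J(p)$. We discard duplicates and values that are not segment indices, and we add up the local distances of the rest, stopping when the sum exceeds $k$. A local distance $x$ is found with $\cO(g(x+1))$ LCE queries, by advancing in turn to the next mismatch in each string of the segment. This takes $\ctO(g(k+1))$ time per $p$.
\end{proof}

Taking $X$ to be an ordinary text, Lemma~\ref{lem:inside} also solves the opposite problem of finding a GD \emph{pattern} with $k$ mismatches.

\subsection{Wrapping-up}

Let $H$ be a GD string of width $W$. For $-m<d<W$, let $c(d)$ be the least number of mismatches between $P$, placed on diagonal $d$, and a string of $\mathcal L(H)$. Only the columns where they overlap are counted, and the value is capped at $k+1$.

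\begin{lemma}\label{lem:overlap}
All values $c(d)$ can be computed with high probability in $\ctO((k+1)g^4(W+m))$ time.
\end{lemma}

\begin{proof}
On each diagonal, at most two segments are partly covered by $P$. We handle them with $\cO(g(k+1))$ LCE queries. The fully covered segments are consecutive. In a balanced binary tree over the segments, they are partitioned by the $\cO(\log(W+1))$ maximal nodes that are fully covered.

Consider a node with columns $[a,b)$ whose parent has columns $[a',b')$. If the node is maximal on diagonal $d$, then $d>a'$ or $d+m<b'$. In the first case the node is aligned within the first $b-a'$ letters of $P$, and in the second within the last $b'-a$ letters. So two calls to Lemma~\ref{lem:inside}, on a prefix and a suffix of $P$ of length $\min(m,b'-a')$, give all values that we need for this node. For the root we use one call on $P$. Nodes wider than $m$ are skipped. The total length of the strings $X$ in these calls is $\ctO(W+m)$.
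\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Split $\T$ into its elastic segments and at most $n_e+1$ maximal GD strings, and process these parts from left to right. For $0\le j<m$, we maintain the least Hamming distance $A[j]$ between $P[0\dd j)$ and a length-$j$ suffix of a string in the language read so far. We set $A[j]=k+1$ if this exceeds $k$ or if there is no such suffix. Always $A[0]=0$.

For a GD part of width $W$, apply Lemma~\ref{lem:overlap}. The cost of diagonal $d$ is $c(d)+A[-d]$ if $d<0$, and $c(d)$ otherwise. If $d+m\le W$ and the cost is at most $k$, we report the segment containing column $d+m-1$. If $d+m>W$, the capped cost is the new value of $A[W-d]$.

For an elastic segment, we treat each nonempty string $S$ as a GD part with one string, in $\ctO((k+1)(|S|+m))$ time. The empty string leaves $A$ unchanged. The new array is the entrywise minimum over the at most $g$ strings. Summing over all parts gives the claimed time.
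\end{proof}

\section{$k$-Error EDSM}\label{sec:edit}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Let $\T$ be a GD string of width $W$, and let $c_b$ be the width of its first $b$ segments. Extend $P$ to the left with wildcards and to the right with a new letter that matches nothing. LCE queries extend to this string in the obvious way. A segment is \emph{violated} on diagonal $d$ if none of its strings matches the extended pattern there.

Let $D_b[d]$ be the least edit distance between $P[0\dd c_b-d)$ and a suffix of a string in $\mathcal L(\T[1]\cdots\T[b])$, capped at $k+1$. Set $D_b[d]=0$ when $d\ge c_b$. As usual for edit distance, $|D_b[d]-D_b[d+1]|\le1$, and
\begin{equation}\label{eq:dp}
D_{b+1}[d]=\min_{S\in\T[b+1],\ d'}\ \Bigl(D_b[d']+d_E\bigl(S,\,P[c_b-d'\dd c_{b+1}-d)\bigr)\Bigr),
\end{equation}
again capped at $k+1$. The edit distance in \eqref{eq:dp} is at least $|d-d'|$. Hence only $|d-d'|\le k$ matters, one entry can be evaluated in $g(k+1)^{\cO(1)}$ time, and $D_{b+1}[d]\ge D_b[d]$. Only the diagonals $-k\le d<W$ ever change, each at most $k+1$ times.

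Call $d$ \emph{critical} at $b$ if $D_b[d]\le k$ and $D_b[d]\le D_b[d\pm1]$. An \emph{event} is a pair $(b,d)$ such that $d$ is critical at $b$ and segment $b+1$ is violated on $d$. We need two facts.

First, at an event, $D_{b+1}[d]>D_b[d]$. Indeed, the terms of \eqref{eq:dp} with $d'=d$ are at least $D_b[d]+1$. For $d'\ne d$, criticality gives $D_b[d']\ge D_b[d]-|d-d'|+1$, so these terms are at least $D_b[d]+1$ too. Thus each diagonal has at most $k+1$ events.

Second, if there is no event $(b,d')$ with $|d-d'|\le k$, then $D_{b+1}[d]=D_b[d]$. To see this, assume $D_b[d]\le k$ and move to a neighbor with a smaller value for as long as possible. We reach a critical $d'$ with $D_b[d]=D_b[d']+|d-d'|$. Segment $b+1$ is not violated on $d'$, so $D_{b+1}[d]\le D_{b+1}[d']+|d-d'|\le D_b[d]$.

We therefore sweep over the segments and re-evaluate only the diagonals within distance $k$ of an event. For each critical diagonal we store its next violated segment. This is recomputed whenever the diagonal or one of its neighbors changes value, so there are $\cO((k+1)(W+k))$ such queries.

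To answer the queries, divide the segments into blocks of $\lceil\sqrt m\rceil$ consecutive segments. For each block of width at most $m$, find its exact occurrences in $P$ by Lemma~\ref{lem:inside}. This takes $\ctO(g^4(N+m)\sqrt m)$ time in total.

A query on diagonal $d$ starts at the first unprocessed segment that contains a column $\ge d$. It skips every block that lies within the original pattern and matches it. Otherwise it tests segments one at a time, with $\cO(g)$ LCE queries each. At most $\sqrt m$ blocks are skipped. Only the first and the last block are tested segment by segment, because a block that extends past the end of $P$ contains a violated segment. So a query takes $\ctO(g\sqrt m)$ time.

Finally, let segment $b+1$ have width $w$. It is reported if and only if $D_b[c_b-j]+d_E(S',P[j\dd m))\le k$ for some $j\in[m-w-k,m]$ and some nonempty prefix $S'$ of one of its strings. For each $j$, only $2k+1$ lengths of $S'$ matter. These checks take $g(k+1)^{\cO(1)}W$ time in total.
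\end{proof}

\section{Lower Bounds}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. We write $*$ for the segment $\{0,1\}$. In each reduction, the answer is read from designated segments of width $1$.

\paragraph{(a) Many mismatches.}
Encode the bits $0,1$ of a vector $a\in A$ as $011,000$, and the bits $0,1$ of a vector $b\in B$ as $001,111$. The two encodings are at Hamming distance $d+2\langle a,b\rangle$. The \emph{block} of $a$ is its encoding followed by $0$. The segment of $b$ has two strings: its encoding followed by $0$, and $(001)^d1$. The distance from the block to the segment is $d$ if $a$ and $b$ are orthogonal, and $d+1$ otherwise.

The pattern lists the blocks of $A$ twice. The text lists the segments of $B$, with $m$ copies of $*$ on each side. Let $k=r(d+1)-1$. For $x\in[0,r)$, align the first segment of $B$ with block $x$ of the pattern. This alignment has at most $k$ mismatches exactly when one of the $r$ aligned pairs is orthogonal. Every pair is aligned for some $x$, and each $x$ has its own ending segment.

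\paragraph{(b) Many elastic segments.}
This is a version of the known quadratic lower bounds~\cite{BI,Gibney} with the parameters we need. Let $L=3d$. The block of $a$ is the concatenation of the triples $0a_j0$. The pattern is $\$$ followed by three copies of the list of all blocks, so blocks start at positions $\equiv1\pmod L$.

The \emph{gadget} of $b$ has three segments per coordinate: $*,\{0\},*$ if $b_j=1$, and $*,*,*$ otherwise. The text consists of the $r$ gadgets, with a segment $\{\varepsilon,0\}$ before, between and after them, and $m$ padding segments on each side. On the left, the $x$th padding segment counted from the right is $\{0,\$\}$ if $L$ divides $x$, and $*$ otherwise. On the right, all padding segments are $*$. We ask for an occurrence ending in the $x$th right padding segment for some $x\equiv-1\pmod L$.

Such an occurrence has $\$$ in the left padding, so it leaves that padding at a pattern position $\equiv0\pmod L$. By the choice of its end, the number of elastic segments in which it uses the letter $0$ is $\equiv2\pmod L$. Between the first two of them there is a gadget aligned with a block, which gives an orthogonal pair.

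Conversely, let $a$ and $b$ be orthogonal. Choose the start so that the gadget of $b$ is aligned with a block of $a$ when we use the letter $0$ just before and just after this gadget, and $\varepsilon$ elsewhere. All other gadgets are off by one position, so their segments $\{0\}$ meet only the outer zeros of triples. This is an occurrence with a designated end.

\paragraph{(c) Large segments.}
Let $A$ and $B$ be the two matrices, indexed from $0$. Encode the numbers $0,\dots,r-1$ and a blank as binary strings of length $\lceil\log_2(r+1)\rceil$. The pattern has $r$ rows of $2r$ cells. Cell $x$ of row $i$ holds $x\bmod r$ if $A[i,x\bmod r]=1$, and the blank otherwise.

The text has segments $H_0,\dots,H_{r-1}$, with $m$ copies of $*$ on each side. Segment $H_y$ contains the blank and every $x$ with $B[x,(x-y)\bmod r]=0$. For $j\in[0,r)$, align $H_0$ with cell $j$ of row $i$. Then $H_y$ is violated exactly when $x=(j+y)\bmod r$ satisfies $A[i,x]=B[x,j]=1$. So this alignment is an occurrence if and only if $(AB)[i,j]=0$. Each pair $(i,j)$ has its own ending segment.

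\paragraph{(d) Two edits.}
The letters are a blank, a guard $\mathtt G$, a marker $\mathtt M$, and $\mathtt X$. A pattern \emph{cell} is one letter followed by four blanks, and a text cell is five columns. Let $L=6(r+1)$, and call $0,1,2,L-3,L-2,L-1$ the \emph{marker offsets}.

The pattern consists of three $\mathtt G$ cells, then $r$ blocks of $L+6$ cells, then three $\mathtt G$ cells. Block $i$ has $\mathtt M$ at the marker offsets, has $\mathtt X$ at offset $3+x$ whenever $A[i,x]=1$, and is blank elsewhere.

The text consists of rows of $L$ cells: one row for each column $j$ of $B$, and $3r$ padding rows on each side. A text cell is \emph{active} if it is at a marker offset of its row. It is \emph{set} if it is at offset $3+x$ of row $j$ and $B[x,j]=1$. Number the columns of a cell $0,\dots,4$. The segment in each column contains:
\begin{itemize}
\item the blank, always;
\item $\mathtt G$, only in column $0$;
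\item $\mathtt M$, only in column $1$ and in column $0$ of inactive cells;
\item $\mathtt X$, except in column $1$ of set cells.
\end{itemize}

Place the pattern so that block $i$ starts where row $j$ starts, and call this diagonal $0$. A marker at offset $o$ of block $i'$ falls at offset $o+6(i'-i)\bmod L$ of a row. The marker offsets are distinct modulo $6$, so this cell is active only if $i'=i$. Thus the only mismatches on diagonal $0$ are the six markers of block $i$. We claim that an occurrence with at most two edits ends in the last column of this placement if and only if $(AB)[i,j]=0$.

If $(AB)[i,j]=0$, insert one letter before block $i$ and delete one blank after its last marker. The block then lies on diagonal $1$, where all its letters match.

Conversely, an alignment with at most two edits that ends in this column stays on diagonals $-2,\dots,2$. It matches at least one letter in each triple of guards, necessarily on diagonal $0$. It also matches at least one letter in each triple of markers of block $i$, necessarily on diagonal $1$. So it spends one edit before these two markers and one after them. Everything between them is matched on diagonal $1$, so no $\mathtt X$ of block $i$ meets a set cell. Hence $(AB)[i,j]=0$. This completes the proof of Theorem~\ref{thm:lb}.\qed

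\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item What is the right dependence on $g$ in Theorem~\ref{thm:ham}? For combinatorial algorithms it lies between $g$ and $g^4$.
\item Can a GD text with bounded $g$ be searched with \emph{one} edit in near-linear time? Our lower bound needs two edits, and the question is open to us even when all widths are $1$.
\item Can the bound of Theorem~\ref{thm:ham} be achieved deterministically and on-line?
\end{enumerate}

\end{document}
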